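# Safe Feedback Optimization of Unknown Dynamical Systems with Optimal Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how to steer a stable nonlinear plant with unknown dynamics to an optimal steady state without ever violating its state and input constraints. We construct a locally Lipschitz controller, termed paced gradient flow, that uses only measured outputs and steady-state sensitivities. It enforces the constraints throughout the transient and converges exactly to the set of critical points of a nonconvex program, including those on the boundary of the feasible set. Neither safety nor regularity requires a constraint qualification. The flow reaches an $\varepsilon$-critical point in time $O(\varepsilon^{-2})$ and converges exponentially to nondegenerate minimizers. For convex programs, its regret over a horizon $T$ is $O(\sqrt{\log T})$, and we prove a matching lower bound for all safe deterministic controllers. A variant that measures only cost and constraint values is also safe and convergent.

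## I. Introduction

Many engineered systems are meant to operate at a steady state that solves a nonlinear program. Feedback optimization finds this state by running an optimization algorithm in closed loop with the plant, so that measurements take the place of a model [1]. The best steady state typically lies on the boundary of the safe operating region. The controller must therefore approach a limit that it is never allowed to cross.

Allibhoy and Cortés [2] introduced the safe gradient flow with such applications in mind. Their flow keeps the decision variable feasible, which is enough if the plant responds instantaneously. A dynamic plant lags behind its input, and near the boundary an arbitrarily small lag can cause a violation. We show that transient safety and exact optimality can be achieved together without a model of this lag. For convex programs, we also determine the least possible cost of doing so.

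### A. Related Work

*1) Safe Flows for Static Problems:* The flow in [2] is locally Lipschitz under the Mangasarian-Fromovitz and constant rank conditions. Feasible discretizations are developed in [3] and an accelerated flow in [4]. Safe black-box optimization [5] and practically safe extremum seeking [6] dispense with exact gradients. These safety guarantees concern static maps.

*2) Feedback Optimization With State Constraints:* The work [7] connects the safe gradient flow to a dynamic plant and enforces state constraints asymptotically. The closest work to ours is by Delimpaltadakis, Mestres, Cortés, and Heemels [8]. They identify the enforcement of state constraints at all times as an open problem and address it with high-order control barrier functions. Their controller requires complete knowledge of the dynamics, and their stability results concern optimizers in the interior of the state constraint set. Spurious equilibria may occur on the boundary, and optimizers there are approximated by regularization.

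*3) Reference Governors:* Moving a setpoint at a speed proportional to a safety margin is the principle of the explicit reference governor [9], which also has a model-free version [10]. Our safety argument uses this principle. Model-based governors are combined with online optimization in [11] and with the safe gradient flow in [12]. The work [13] lifts reduced-order safety certificates by timescale separation.

*4) Feasible Directions and Lower Bounds:* Our direction-finding program descends from the methods of Zoutendijk [14] and Pironneau and Polak [15]. Comparing slacks with an optimality residual to decide which constraints count as active follows [16]. Our lower bound combines the orthogonal moves of convex body chasing [17] with local smoothing of a resisting oracle [18].

### B. Contributions

We consider plants with exponentially fading memory. This class contains the exponentially stable plants customary in feedback optimization, as well as their sampled versions.

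First, we design the paced gradient flow and prove that it is safe for every such plant under an explicit gain condition (Theorem V.1). It converges to the set of critical points without convexity or a fixed tightening of the constraints (Theorem V.2). To our knowledge, no earlier controller combines these guarantees for unknown nonlinear dynamics.

Second, we show that the minimax regret of safe convex feedback optimization is $\Theta(\sqrt{\log T})$ (Theorems VI.1 and VI.2). The lower bound holds even if the dynamics are known. It implies that no safe controller guarantees the accelerated rate $O(1/t^2)$ at all times with dimension-free constants.

Third, we extend the guarantees to sampled measurements and show that safety and convergence are possible without sensitivities (Section VII).

### C. Notation

The Euclidean norm is $\|\cdot\|$, and $[c]_+=\max\{c,0\}$. We write $\log$ for the base-2 logarithm. The simplex $\Delta$ consists of the vectors $(\lambda_0,\dots,\lambda_m)\ge0$ whose entries sum to one. Curves are locally absolutely continuous, and differential relations hold almost everywhere.

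## II. Preliminaries

### A. Optimality Conditions for Nonlinear Programming

Consider the program

$$\min_{x\in\mathbb R^n} f(x)\quad\text{subject to}\quad g_i(x)\le0,\quad 1\le i\le m,\tag{1}$$

with compact feasible set $\mathcal C$. Set $g_0=f$. We assume that $g_0,\dots,g_m$ are continuously differentiable and that, for some $L>0$ and all $x,x'\in\mathcal C$,

$$\|\nabla g_i(x)\|\le L,\qquad \|\nabla g_i(x)-\nabla g_i(x')\|\le L\|x-x'\|.$$

The optimality gap is $F=f-\min_{\mathcal C}f$. The slacks are $s_i=-g_i$ for $i\ge1$, and $s=\min_{i\ge 1}s_i$. Given a parameter $\alpha\ge1$, define on $\mathcal C$

$$
\begin{aligned}
r(x)&=\min\Big\{1,\ \min_{\lambda\in\Delta}\Big(\Big\|\sum_{i=0}^m\lambda_i\nabla g_i(x)\Big\|+\alpha\sum_{i=1}^m\lambda_is_i(x)\Big)\Big\},\\
\mu(x)&=\min\{r(x),\alpha s(x)\}.
\end{aligned}\tag{2}
$$

Along any curve in $\mathcal C$,

$$|\dot s|\le L\|\dot x\|,\qquad |\dot r|,\ |\dot\mu|\le2\alpha L\|\dot x\|.\tag{3}$$

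The zeros of $r$ are the Fritz John points of (1), which we call *critical*. A critical point at which the Mangasarian-Fromovitz constraint qualification (MFCQ) holds is a Karush-Kuhn-Tucker (KKT) point. We call $x$ *$\varepsilon$-critical* if $r(x)\le\varepsilon$.

A KKT point is a *nondegenerate minimizer* if the data are $C^2$ near it, the active constraint gradients are linearly independent, their multipliers are positive, and the Hessian of the Lagrangian is positive definite on the subspace orthogonal to those gradients. Such a point is a strict local minimizer.

### B. Plants With Fading Memory

The variable $x$ is the input of a plant, and (1) describes its steady states. At time $t$, the plant produces constrained outputs $y=(y_1,\dots,y_m)$ and gradient estimates $P=[p_0,\dots,p_m]$. It operates safely if $y(t)\le0$.

The plant has *fading memory*, with constants $a>0$ and $b,e_0\ge0$, if

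$$
\begin{gathered}
|y_i(t)-g_i(x(t))|\le e(t),\qquad \|p_i(t)-\nabla g_i(x(t))\|\le e(t),\\
\dot e=-ae+b\|\dot x\|,\qquad e(0)=e_0,
\end{gathered}\tag{4}
$$

for all $i$, as long as the input has remained in $\mathcal C$. A plant that starts at rest has $e_0=0$. Input constraints are included by setting $y_i=g_i(x)$.

**Lemma II.1 (Stable plants have fading memory).** Let $\dot z=Z(z,x)$ be locally Lipschitz with equilibrium $\pi(x)$. Suppose there are $d_1,\dots,d_4>0$ and a $C^1$ function $W(z,x)$ such that, for all $z$ and $x\in\mathcal C$, with $\tilde z=z-\pi(x)$,

$$d_1\|\tilde z\|^2\le W\le d_2\|\tilde z\|^2,\qquad \nabla_zW^\top Z\le-d_3\|\tilde z\|^2,\qquad \|\nabla_xW\|\le d_4\|\tilde z\|.$$

Let $y_i,p_i$ be locally Lipschitz functions of $(z,x)$ that are $\ell$-Lipschitz in $z$ and equal $g_i(x),\nabla g_i(x)$ at $z=\pi(x)$. Then (4) holds with

$$a=\frac{d_3}{2d_2},\qquad b=\frac{\ell d_4}{2d_1},\qquad e_0=\ell\sqrt{W(z(0),x(0))/d_1}.$$

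*Proof.* We have $\dot W\le-(d_3/d_2)W+d_4\sqrt{W/d_1}\,\|\dot x\|$. The comparison principle applied to $\sqrt W$ gives $\ell\|\tilde z\|\le\ell\sqrt{W/d_1}\le e$. ∎

These are the Lyapunov inequalities used in [8]. If $f=\Phi\circ\pi$, the usual estimate is $p_0=\frac{\partial\pi(x)}{\partial x}^{\top}\nabla\Phi(z)$. It requires neither the dynamics nor the value of a constant additive disturbance in $\pi$.

## III. Problem Formulation

We assume that the initial input $x_0\in\mathcal C$ satisfies $e_0<s(x_0)$. This is close to necessary: if $e_0>s(x_0)$, then (4) permits a violation at time zero. Performance over a horizon $T$ is measured by the regret

$$\operatorname{Reg}(T)=\int_0^TF(x(t))\,dt.$$

**Problem 1.** Given $L,a,b$, design a feedback that determines $\dot x$ from $(y,P)$ such that, for every plant satisfying (4):

(i) the feedback is locally Lipschitz;

(ii) $y(t)\le0$ and $x(t)\in\mathcal C$ for all $t\ge0$;

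(iii) every limit point of $x(t)$ is critical;

(iv) for convex programs, the worst-case regret has the least possible order.

## IV. Safe Feedback Optimization via Paced Gradient Flow

Given measurements with $y<0$, set $\sigma_0=0$ and $\sigma_i=-\alpha y_i$. Define

$$
\begin{gathered}
\rho=\min\Big\{1,\min_{\lambda\in\Delta}\big(\|P\lambda\|+\sigma^\top\lambda\big)\Big\},\\
q=\min\{\rho,\sigma_1,\dots,\sigma_m\},\qquad w_i=[\sigma_i-\rho/2]_+ .
\end{gathered}\tag{5a}
$$

Thus $\rho$ and $q$ are the measured versions of $r$ and $\mu$. If $\rho>0$, let $\nu=\rho^2/16$ and

$$\lambda=\operatorname*{argmin}_{\lambda'\in\Delta}\Big\{\frac12\|P\lambda'\|^2+w^\top\lambda'+\frac\nu2\|\lambda'\|^2\Big\},\qquad d=P\lambda.\tag{5b}$$

The *paced gradient flow* with gain $\eta>0$ is

$$\dot x=-\beta d,\qquad \beta=\frac{\eta q}{M},\qquad M=\max\{\|d\|,\rho/2\}.\tag{5c}$$

If $\rho=0$, we set $\dot x=0$. In all cases, $\|\dot x\|\le\eta q$.

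The design has three ingredients. Bounding the speed by the slack keeps the plant safe. Bounding it by the residual keeps the transient small relative to the available descent. Finally, the weights $w_i$ treat any constraint whose slack is below $\rho/2$ as active. This prevents the flow from using up its slack, and hence its speed, before it is close to a critical point.

**Proposition IV.1 (Lipschitzness of paced gradient flow).** The feedback (5) is locally Lipschitz in $(y,P)$ on the set where $y<0$.

*Proof.* The functions $\rho,q,w$ are Lipschitz. Suppose $\rho>0$. Let $Q,Q'$ be the objectives in (5b) for two nearby data sets, with minimizers $\lambda,\lambda'$. Adding their optimality conditions and using strong convexity gives

$$\nu\|\lambda-\lambda'\|\le\max_\Delta\|\nabla Q-\nabla Q'\|.$$

Since also $M>0$, the feedback is locally Lipschitz there.

If $\rho=0$, then $p_0=0$. For nearby data, $p_i^\top p_0+w_i>\|p_0\|^2+\nu$ for all $i\ge1$, so $\lambda=(1,0,\dots,0)$. Because $q\le\rho\le\|p_0\|$, the feedback is $-\eta q\,p_0/\|p_0\|$, extended by zero at $p_0=0$. Its values at two such data sets differ by at most $\eta(|q-q'|+2\|p_0-p_0'\|)$. ∎

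## V. Safety and Convergence Analysis

We first establish safety and then study the limiting behavior of the closed loop. Both results use the gain condition

$$\alpha\eta\le\frac{a}{80(L+b)}.\tag{6}$$

### A. Safety During Transients

**Theorem V.1 (Safety of paced gradient flow).** Assume (4), (6), and $e_0<s(x_0)$. Every solution of (5) satisfies $s(x(t))>e(t)$ and

$$y_i(t)\le-(s(x_0)-e_0)\exp(-at/80)<0,\qquad1\le i\le m.$$

This holds regardless of the accuracy of $P$. For the plants in Lemma II.1, the solution exists for all $t\ge0$ and is unique.

*Proof.* Let $h=s(x)-e$. While $h>0$, the input lies in $\mathcal C$, and (4) gives $y_i\le-h$ and $q\le\alpha(s+e)=\alpha(h+2e)$. By (3) and (6),

$$\dot h\ge ae-(L+b)\|\dot x\|\ge ae-\frac a{80}(h+2e)\ge-\frac a{80}h.$$

Hence $h(t)\ge h(0)\exp(-at/80)$, and $h$ never vanishes.

For the plants in Lemma II.1, the closed loop is locally Lipschitz by Proposition IV.1. Since $\|\dot x\|\le\eta$, both $e$ and $z$ are bounded. On bounded time intervals the solution therefore stays in a compact subset of $\{y<0\}$, so it is forward complete. ∎

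For other plants satisfying (4), the results below apply to every forward complete solution.

### B. Convergence to Critical Points

**Theorem V.2 (Convergence of paced gradient flow).** Under the hypotheses of Theorem V.1:

(i) $r(x(t))\to0$ and $e(t)\to0$. Every limit point of $x(t)$ is critical, and is a KKT point if MFCQ holds there.

(ii) If $e_0\le\mu(x_0)/(20\alpha)$, then $f(x(t))$ is nonincreasing. Moreover, for $0<\varepsilon\le s(x_0)$, an $\varepsilon$-critical point is reached by time $15F(x_0)/(\eta\varepsilon^2)$.

(iii) If a limit point $x^*$ is a nondegenerate minimizer, then $x(t)\to x^*$ and $e(t)\to0$ exponentially.

The order $\varepsilon^{-2}$ is the optimal order for first-order methods on unconstrained smooth problems [19]. We divide the proof into three parts.

*1) From Transients to Relative Errors:* Call a curve in $\{s>0\}$ *settled* if it obeys (5) with data whose errors $|y_i-g_i(x)|$ and $\|p_i-\nabla g_i(x)\|$ are at most $\mu(x)/(20\alpha)$. Comparing (2) with (5a), such a curve satisfies

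$$
\begin{gathered}
|\sigma_i-\alpha s_i|\le\frac\mu{20},\qquad |\rho-r|\le\frac\mu{10},\qquad |q-\mu|\le\frac\mu{10},\\
\|p_i-\nabla g_i\|\le\frac{\mu}{20\alpha}\le\frac{\rho}{18\alpha}.
\end{gathered}\tag{7}
$$

**Lemma V.3 (Settling of the closed loop).** Under the hypotheses of Theorem V.1, if $\alpha e\le\mu/20$ at some time, this inequality persists and the solution is settled from then on. If this never happens, then $e$, $r$, and $\|\dot x\|$ decay exponentially.

*Proof.* Let $E=\alpha e$. By (4), $q\le\mu+2E$. For $\delta\in\{1/40,1/20\}$, (3) and (6) give

$$\frac d{dt}(E-\delta\mu)\le-aE+\frac a{80}(\mu+2E)\le-\frac a2(E-\delta\mu).$$

Taking $\delta=1/20$ proves the first claim. In the remaining case, taking $\delta=1/40$ gives

$$\mu/20<E\le\mu/40+E(0)\exp(-at/2).$$

Thus $\mu$, $E$, and $\|\dot x\|$ are $O(\exp(-at/2))$. The proof of Theorem V.1 bounds $s$ below by a positive multiple of $\exp(-at/80)$. Hence $\mu=r$ for large $t$. ∎

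*2) Descent and Preservation of Slack:* Define

$$\theta=\|d\|^2+w^\top\lambda,\qquad \underline r(t)=\min_{0\le\tau\le t}r(x(\tau)).$$

**Lemma V.4 (Descent without loss of slack).** Along a settled curve, whenever $\rho>0$,

$$\rho/2\le\|d\|+w^\top\lambda,\qquad M^2\le\theta,\qquad \dot f\le-\frac{\beta\theta}2\le-\frac{\eta\mu r}5.\tag{8}$$

Moreover, for all $t\ge0$,

$$\mu(x(t))\ge\min\{\alpha s(x_0),\underline r(t)/3\}.\tag{9}$$

*Proof.* The first inequality follows from $\rho\le\|d\|+\sigma^\top\lambda$ and $\sigma_i\le w_i+\rho/2$. The second is immediate if $\|d\|\ge\rho/2$. Otherwise,

$$\theta\ge\|d\|^2-\|d\|+\rho/2\ge\rho^2/4,$$

because $u^2-u$ decreases on $[0,1/2]$ and $\rho\le1$.

The optimality conditions of (5b) are

$$p_i^\top d+w_i+\nu\lambda_i\ge\theta+\nu\|\lambda\|^2,\qquad0\le i\le m,\tag{10}$$

with equality if $\lambda_i>0$. Since $\nu\le M^2/4$ and $\|p_i-\nabla g_i\|\le M/9$, we obtain $\nabla g_i^\top d\ge\theta/2-w_i$. Therefore

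$$\dot g_i\le\beta(w_i-\theta/2).\tag{11}$$

For $i=0$ we have $w_0=0$, and $\beta\theta/2\ge\eta q\rho/4\ge\eta\mu r/5$ by (7). This proves (8).

If $\alpha s_i\le r/3$, then (7) gives $\sigma_i\le r/3+r/20\le\rho/2$. Thus $w_i=0$, and $\dot s_i\ge0$ by (11). At times when $\rho=0$, we have $\dot x=0$. On $[0,t]$, the function $\alpha s_i$ consequently cannot decrease while it is below $\underline r(t)/3$. This proves (9). ∎

*Proof of Theorem V.2(i)-(ii).* Under the hypothesis of (ii), the solution is settled from time zero, so $f$ is nonincreasing. While $\underline r>\varepsilon$, (8) and (9) give $\dot f<-\eta\varepsilon^2/15$. This proves (ii).

For (i), Lemma V.3 lets us assume that $\alpha e\le\mu/20$ from some time on. Applying (ii) from arbitrarily late initial times shows that $\liminf r(x(t))=0$. By (3), (7), and (8),

$$\Big|\frac d{dt}r^2\Big|\le4\alpha L\,r\,\eta q\le-22\alpha L\dot f.$$

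Hence $r^2$ has finite total variation and converges. Its limit is zero, and $e\le r/20$ also tends to zero. ∎

*3) Exponential Convergence:* At a boundary minimizer, the cost changes to first order in the normal directions but only to second order in the tangent directions. We therefore add a tangential residual to the cost to form a Lyapunov function.

*Proof of Theorem V.2(iii).* By Lemma V.3, it suffices to consider a settled curve near $x^*$. Let $A$ be the active set at $x^*$ and $B=A\cup\{0\}$. Let $\lambda^*\in\Delta$ be the normalized multiplier, whose support is $B$. Let $N$ have rows $\nabla g_i(x^*)^\top$, $i\in A$, and let $\Pi$ be the orthogonal projection onto $\ker N$. Set

$$H=\sum_i\lambda_i^*\nabla^2g_i(x^*),\quad \zeta=\Pi H(x-x^*),\quad D=\|x-x^*\|,\quad \tilde f=f-f(x^*).$$

We work with $x\in\mathcal C$ and $D>0$ small, so $\tilde f\ge0$. The constants $c,C>0$ depend only on the program and $\alpha$, and may change between occurrences.

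*Step 1: Error bounds.* The second-order condition makes $\xi\mapsto(\Pi H\xi,N\xi)$ injective. Also,

$$N(x-x^*)=-(s_i)_{i\in A}+O(D^2),\qquad \lambda_0^*\tilde f=\sum_{i\in A}\lambda_i^*s_i+O(D^2).$$

It follows that

$$D\le C\Big(\|\zeta\|+\sum_{i\in A}s_i\Big),\qquad cD\le\|\zeta\|+\tilde f\le CD.\tag{12}$$

By linear independence, $\lambda^*$ is the only element of $\Delta$ supported in $B$ with $\sum_i\lambda_i\nabla g_i(x^*)=0$. Consider any weights $\lambda\in\Delta$ for which $\sum_i\lambda_i\nabla g_i(x)$ and $\sum_{i\notin B}\lambda_i$ vanish as $D\to0$. Compactness gives $\lambda\to\lambda^*$. Since $\Pi\nabla g_i(x^*)=0$ for $i\in B$, Taylor expansion yields

$$\Pi\sum_i\lambda_i\nabla g_i(x)=\zeta+o(D)+O\Big(\sum_{i\notin B}\lambda_i\Big).\tag{13}$$

Using $\lambda^*$ in (2) gives $r\le CD$. The minimizing weights in (2) satisfy $\sum_{i\notin B}\lambda_i\le Cr$ and therefore converge to $\lambda^*$. Thus $s_i\le Cr$ for $i\in A$, and (13) gives $\|\zeta\|\le Cr+o(D)$. By (12) and (7),

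$$cD\le r,\rho\le CD.\tag{14}$$

*Step 2: Components of the direction.* The objective in (5b) is $O(D)$ at $\lambda^*$, so $\theta=O(D)$. Since $w_i\ge c$ for $i\notin B$, the solution $\lambda$ of (5b) also tends to $\lambda^*$.

For $i\notin B$, inequality (10) is then strict, so $\lambda_i=0$. For $i\in A$, it is an equality and $w_i\le\theta/\lambda_i\le C\theta$. Hence $|p_i^\top d|\le C\theta$ for $i\in A$. Because $\|p_i-\nabla g_i(x^*)\|\le CD\le CM$ and $M^2\le\theta$, we get $\|Nd\|\le C\theta$. Together with (7), (13), and (14), this gives

$$\|(I-\Pi)d\|\le C\theta,\qquad \|\Pi d-\zeta\|\le\rho/18+o(D)\le\rho/8.\tag{15}$$

In particular, $\|d\|\le CD$ and $M\le C\rho$. The first inequality in (8) now yields

$$\|\zeta\|\ge3\rho/8-C\theta.\tag{16}$$

*Step 3: Lyapunov function.* Let $K$ be the inverse of $\Pi H\Pi$ on $\ker N$, and let $U=(\zeta^\top K\zeta)^{1/2}$. By (15) and (16),

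$$U\dot U=-\beta\big(\zeta^\top\Pi d+\zeta^\top K\Pi H(I-\Pi)d\big)\le\beta\|\zeta\|(-\rho/4+C\theta).$$

Thus $\dot U\le\beta(-c\rho+C_1\theta)$ where $\zeta\ne0$, for some constant $C_1$. At almost every time with $\zeta=0$ we have $\dot U=0$, and (16) gives the same bound after enlarging $C_1$.

Set $V=U+2C_1\tilde f$. Then (8) and $M\le C\rho$ imply

$$\dot V\le-c\beta\rho\le-c\eta\mu.$$

By (12), $V$ is comparable to $D$. A curve that is sufficiently close to $x^*$ at a time $t_0$ therefore remains close, with $V$ nonincreasing. Applying (9) from $t_0$ and using (14), we obtain

$$\dot V\le-c\eta\min\{s(x(t_0)),V\}.$$

Hence $V$ falls below $s(x(t_0))$ in finite time and then decays exponentially. So do $D$ and $e\le r/20$. ∎

The arguments for settled curves did not use the plant or the gain condition (6). We rely on this in Section VII.

## VI. Optimal Regret for Convex Programs

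In this section, $g_0,\dots,g_m$ are convex, $\operatorname{diam}\mathcal C\le R$, and $s(x_0)\ge\varsigma>0$. The letter $C$ denotes constants that depend only on $L,R,\varsigma$. In particular, they do not depend on $n$, $m$, or $\alpha$.

**Theorem VI.1 (Regret of paced gradient flow).** Assume (4), (6), and $e_0\le\mu(x_0)/(20\alpha)$. For $t>0$ and $T\ge2$,

$$F(x(t))\le\frac C{\eta t},\qquad \operatorname{Reg}(T)\le LR+\frac C\eta\Big(1+\frac{\log T}{\alpha^2}\Big).$$

In particular, $\alpha=\sqrt{\log T}$ and equality in (6) give $\operatorname{Reg}(T)=O(\sqrt{\log T})$.

For the converse, we allow any deterministic causal controller with a well-defined closed loop. It may know the horizon, the dynamics, and the constraints. It observes the plant state, and learns the cost through its value and gradient at that state. Causality means that changing the cost outside a neighborhood of the states visited up to time $t$ does not change the run up to time $t$.

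**Theorem VI.2 (Lower bound for all safe controllers).** Let $T\ge32$ and $J=\lfloor(\log T)/5\rfloor$. There is a family of convex instances in dimension $2J+1$, differing only in their costs, with

$$L=2,\quad R=4,\quad \varsigma=a=b=1,\quad e_0=0,$$

such that every controller that is safe on the family has $\operatorname{Reg}(T)\ge\sqrt J/4$ on one of its members.

The minimax regret over instances with these constants is therefore $\Theta(\sqrt{\log T})$. Theorem VI.2 also shows that a bound on $F(x(t))$ valid at all times and in all dimensions cannot be integrable. Hence the exponent of $t$ in Theorem VI.1 cannot be improved.

### A. Upper Bound

**Lemma VI.3 (Gap estimate).** Let $x,x'\in\mathcal C$ with $f(x')\le f(x)$. For $\lambda\in\Delta$, set $\xi=\sum_{i\ge0}\lambda_i\nabla g_i(x)$ and $\chi=\sum_{i\ge1}\lambda_is_i(x)$. With $k=\varsigma/(2(\varsigma+LR))$,

$$k\big(f(x)-f(x')\big)\le\xi^\top(x-x')+2\chi+\frac{R^2}{2\varsigma}\|\xi\|^2.\tag{17}$$

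*Proof.* For any $x''\in\mathcal C$, convexity gives

$$\lambda_0\big(f(x)-f(x'')\big)+(1-\lambda_0)s(x'')\le\xi^\top(x-x'')+\chi.\tag{18}$$

Take $x''=x_0$ and use $R\|\xi\|\le\varsigma/2+R^2\|\xi\|^2/(2\varsigma)$. This yields

$$k\le\lambda_0+\frac{\chi+R^2\|\xi\|^2/(2\varsigma)}{\varsigma+LR}.$$

Multiply by $f(x)-f(x')\in[0,LR]$ and apply (18) with $x''=x'$. ∎

*Proof of Theorem VI.1.* The solution is settled by Lemma V.3. Let $F_0=F(x_0)$. We may assume $F_0>0$, and we note that $F_0\le LR\le C\alpha s(x_0)$.

*Step 1: Pointwise rate.* If $r(x)<1$, use the minimizing weights of (2) in (17) to get

$$f(x)-f(x')\le Cr(x)\big(\|x-x'\|+\alpha^{-1}+r(x)\big).\tag{19}$$

This also holds if $r(x)=1$, since the left side is at most $LR$. In particular, $F\le Cr$. As $F$ is nonincreasing, $F(x(t))\le C\underline r(t)$, and (9) gives $F\le C\mu$. By (8), $\dot F\le-\eta F^2/C$. This proves the first bound.

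*Step 2: Distance traveled at each scale.* Apply (17) with the weights from (5b) and with $x'=x^*$ a minimizer. By (7) and (8),

$$\|\xi-d\|\le M/\alpha,\qquad \alpha\chi\le\theta+2M,\qquad \|\xi\|^2\le4\theta.$$

Therefore $kF\le d^\top(x-x^*)+C(\theta+M/\alpha)$. We multiply by $\beta$ and use

$$\beta d^\top(x-x^*)=-\frac12\frac d{dt}\|x-x^*\|^2,\qquad \beta\theta\le-2\dot F,\qquad \beta M=\eta q.$$

Integration gives

$$\int_0^t\beta F\,d\tau\le C+\frac C\alpha\int_0^t\eta q\,d\tau.\tag{20}$$

Let $F_j=2^{-j}F_0$, and let $t_j$ be the first time at which $F=F_j$. These times are finite by Step 1. Set $I_j=[t_j,t_{j+1}]$ and $\ell_j=\int_{I_j}\eta q\,dt$, which bounds the distance traveled during $I_j$. By the Cauchy-Schwarz inequality and (8),

$$\ell_j^2\le\int_{I_j}\beta\,dt\int_{I_j}\beta M^2dt\le2F_{j+1}\int_{I_j}\beta\,dt\le2\int_{I_j}\beta F\,dt.$$

Let $J=\lceil\log T\rceil$ and $S=\sum_{j=0}^J\ell_j^2$. By (20), $S\le C+(C/\alpha)\sqrt{(J+1)S}$. Thus

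$$S\le C(1+J/\alpha^2).\tag{21}$$

*Step 3: From distance to regret.* Define $\gamma_i=\ell_i+\ell_{i+1}+\alpha^{-1}+\sqrt{F_i}$. For $t\in I_i$, (19) with $x'=x(t_{i+2})$ gives

$$F_i/4\le Cr(\ell_i+\ell_{i+1}+\alpha^{-1}+r).$$

If $r\le\sqrt{F_i}$, this implies $F_i\le Cr\gamma_i$. Otherwise $F_i\le r\sqrt{F_i}\le r\gamma_i$ directly. Hence $1/r\le C\gamma_i/F_i$ on $I_i$. By (7) and (9), on $I_j$,

$$\frac Fq\le C\Big(2^{-j}+\sum_{i\le j}2^{i-j}\gamma_i\Big).$$

We integrate against $q\,dt$, sum over $j$, and bound each product by half the sum of the squares of its factors:

$$\int_0^{t_J}F\,dt\le\frac C\eta\sum_{j<J}\ell_j\Big(2^{-j}+\sum_{i\le j}2^{i-j}\gamma_i\Big)\le\frac C\eta\Big(1+S+\sum_{i<J}\gamma_i^2\Big).$$

Since $\sum_{i<J}\gamma_i^2\le C(1+S+J/\alpha^2)$, (21) bounds this by $(C/\eta)(1+J/\alpha^2)$. After $t_J$ we have $F\le F_0/T$, so the rest of $[0,T]$ contributes at most $LR$. ∎

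### B. Lower Bound

We use a plant whose speed is limited by its slack, so that each unit of distance costs a unit of regret. The cost reveals $J$ orthogonal directions one at a time. The plant must travel a distance of order $J^{-1/2}$ to discover each of them.

*Proof of Theorem VI.2.* Write $x=(v,u)\in\mathbb R^{2J}\times\mathbb R$, and let

$$f(x)=\varphi(v)+u,\qquad g_1(x)=-u,\qquad g_2(x)=\tfrac12(\|x\|^2-4),\qquad x_0=(0,1).$$

Here $\varphi$ ranges over the nonnegative convex functions that vanish somewhere in the closed unit ball and for which $\varphi$ and $\nabla\varphi$ are 1-Lipschitz. The optimal value is zero. The plant is

$$\dot z=x-z,\qquad z(0)=x_0,\qquad y_1=-u+\|x-z\|,\qquad y_2=g_2(x),$$

with $p_0=\nabla f(z)$ and $p_i=\nabla g_i(x)$ for $i=1,2$. It satisfies (4) with the stated constants.

Let $\hat v$ be the first block of $z$. Safety requires $\|\dot z\|=\|x-z\|\le u$, and consequently

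$$F(x)\ge\|\dot z\|,\qquad F(x)\ge\varphi(\hat v).\tag{22}$$

Let $\delta=J^{-1/2}$. Given orthonormal vectors $\omega_1,\dots,\omega_j$, with $j\le J$, define

$$\psi_j(v)=\max_{1\le i\le j}\big[8^{-i}\delta(\delta-\omega_i^\top v)\big]_+,\qquad \varphi_j(v)=\min_{v'}\Big\{\psi_j(v')+\tfrac12\|v'-v\|^2\Big\}.$$

The function $\psi_j$ is convex and $\delta/8$-Lipschitz, and it vanishes at $\delta\sum_{i\le j}\omega_i$. Its Moreau envelope $\varphi_j$ is therefore an admissible choice of $\varphi$. The minimum defining $\varphi_j(v)$ is attained within distance $\delta/8$ of $v$.

We choose the vectors in stages, starting from $t_1=0$ and $v_1=0$. At stage $j\le J$, choose a unit vector $\omega_j$ orthogonal to $v_1,\dots,v_j$ and $\omega_1,\dots,\omega_{j-1}$. Run the controller from time zero with $\varphi=\varphi_j$. Let $t_{j+1}\in(t_j,T]$ be the first time at which $\|\hat v-v_j\|=\delta/4$, and set $v_{j+1}=\hat v(t_{j+1})$. If there is no such time, stop.

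We check that later stages do not alter earlier ones. For $i\ge j$ and $\|v-v_j\|\le\delta/2$, we have $|\omega_i^\top v|\le\delta/2$. On this ball, the $j$th term in $\psi_i$ is at least $8^{-j}\delta^2/2$, while each later term is at most $\frac3{16}8^{-j}\delta^2$. Hence $\psi_i=\psi_j$ there, and

$$\varphi_i(v)=\varphi_j(v)\ge8^{-j}\delta^2/2\qquad\text{if }\|v-v_j\|\le3\delta/8.\tag{23}$$

By induction and causality, all runs from stage $j$ onward coincide on $[0,t_{j+1}]$.

If the construction stops at some stage, then in that run $\hat v$ remains in the balls of (23) throughout $[0,T]$. Since $T\ge32^J$, (22) gives

$$\operatorname{Reg}(T)\ge\frac{T\,8^{-J}}{2J}\ge\frac{4^J}{2J}\ge\frac{\sqrt J}4.$$

Otherwise, in the run with $\varphi_J$, the state travels at least $J\delta/4=\sqrt J/4$ by time $T$. The first inequality in (22) gives the same bound. ∎

## VII. Implementation From Limited Measurements

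**Remark VII.1 (Sampled data and discretization).** Suppose $(y,P)$ is sampled with period $\tau$ and held. After the latest sampling time $t_k$, the errors are at most $e(t_k)+L\int_{t_k}^t\|\dot x\|$. The held data therefore satisfy (4) with $b$ replaced by $(b+L)\exp(a\tau)$ and $e_0$ by $e_0\exp(a\tau)$. Theorems V.1, V.2, and VI.1 apply with these constants. The slack then exceeds the original transient bound as well, so the actual outputs are safe between samples. For a static plant, taking $a=\tau=\alpha=1$ shows that the forward-Euler scheme $x^+=x-\beta d$ is feasible and inherits these convergence guarantees whenever $\eta\le1/(300L)$. •

The sensitivities can also be dispensed with.

**Corollary VII.2 (Safe optimization from values only).** Suppose that the plant supplies, in place of $P$, a cost measurement $y_0$ with $|y_0-f(x)|\le e$. Let $\alpha=1$, and let $L,a,b$ and $e_0<s(x_0)$ be known. There is a controller for which $y_i(t)<0$ for all $t\ge0$ and $i\ge1$, and $r(x(t))\to0$. For $\varepsilon\le\min\{1,s(x_0)\}$, it reaches an $\varepsilon$-critical point in time $O(n\varepsilon^{-2}\log^2(2n/\varepsilon))$.

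*Proof.* The controller computes $e$ from (4). Set $\kappa=L+b+2$ and $\eta=1/(100(L+b))$, and start with $\delta=1$. To *wait* means to hold the input for at least one time unit and until $e\le\delta^2$. Repeat the following round at the current base point $\bar x$.

1. Wait and read the outputs. If $\max_{i\ge1}y_i\ge-\kappa\delta$, halve $\delta$ and restart the round.
2. For each coordinate, move a distance $\delta$ along it at unit speed, wait, read the outputs, return, and wait. Form $P$ by forward differences.
3. Compute $q$ from $P$ and the reading in Step 1. If $q<50\sqrt n\kappa\delta$, halve $\delta$. Otherwise, follow (5) with these data frozen for one time unit, and take the endpoint as the new base point.

During Step 2, $s>(b+1)\delta\ge e$, so probing is safe. The resulting data have errors at most $\sqrt n(L/2+2)\delta\le\sqrt n\kappa\delta$ at $\bar x$.

During an accepted step, $e$ and the errors of the frozen data are at most $q/50+q/100$. By (3), $\mu\ge q-2q/50-2q/100=0.94q$ throughout the step. The accepted steps are thus safe, and their concatenation is a settled curve.

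Both tests are passed whenever $52\sqrt n\kappa\delta\le\mu(\bar x)$. If only finitely many steps are accepted, the last base point is therefore critical. Otherwise, the proof of Theorem V.2(i) gives $r\to0$ along the concatenation. In both cases $\delta\to0$, so $r(x(t))\to0$ also during probing.

Until an $\varepsilon$-critical point is reached, (9) gives $\mu\ge\varepsilon/3$ at the base points. Hence $\delta$ stays above a constant multiple of $\varepsilon/\sqrt n$. There are $O(\varepsilon^{-2})$ accepted rounds by (8) and $O(\log(2n/\varepsilon))$ rejected ones. Each takes time $O(n\log(2n/\varepsilon))$. ∎

## VIII. Comparison With the Safe Gradient Flow

When driven by measured data, the flow of [2] reads

$$\dot x=\eta\operatorname*{argmin}_{\xi}\Big\{\tfrac12\|\xi+p_0\|^2:\ p_i^\top\xi\le-\alpha y_i,\ 1\le i\le m\Big\}.\tag{24}$$

On a static convex problem with a feasible start, its regret is bounded. Indeed, let $\eta=1$ and let $u\ge0$ be a multiplier of (24). Convexity gives $\frac12\frac d{dt}\|x-x^*\|^2\le-F+\sum_iu_is_i$, and complementarity gives $\dot f\le-\alpha\sum_iu_is_i$. Hence $\operatorname{Reg}(T)\le R^2/2+F(x_0)/\alpha$. The growth in Theorem VI.2 is thus caused by the plant dynamics. Once dynamics are present, no choice of gains makes (24) safe in general.

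**Proposition VIII.1 (Timescale separation does not ensure safety).** Consider the cost $f=x_1^4/4+x_2$ and the linear plant

$$\dot z=x_1-z,\qquad y_1=-x_2+x_1-z,$$

so that $g_1=-x_2$. Use exact gradients and start at $x_1=x_2=z=1$. For all $\alpha,\eta>0$, the controller (24) violates $y_1\le0$ at arbitrarily large times.

*Proof.* We have $x_1=(1+2\eta t)^{-1/2}$, $z\ge x_1$, $z\to0$, and $\dot x_2=\eta\max\{-1,\alpha y_1\}$. Suppose that $y_1\le0$ from some time on. Then $x_2$ is nonincreasing and $x_2\ge x_1-z\to0$, so $x_2\ge0$. Since $y_1\le-x_2$, it follows that $x_2\to0$ exponentially. For large $t$ we then have $\dot x_2=\eta\alpha y_1\le\eta\alpha\dot z$. Integrating over $[t,\infty)$ gives $x_2\ge\eta\alpha z\ge\eta\alpha(1+2\eta t)^{-1/2}$, a contradiction. ∎

Scaling (24) by the slack imposes the speed limit used in Theorem V.1, but it can destroy the convergence rate. Take the static version of this example with $\alpha=\eta=1$. The scaled flow has $x_2=1/(1+t)$ and $x_1=(1+2\ln(1+t))^{-1/2}$, so its gap is of order $(\log t)^{-2}$. The bound (9) is what prevents this behavior in the paced gradient flow.

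## IX. Conclusions

A stable nonlinear plant can be steered to its critical steady states, including those on the constraint boundary, without a dynamic model and without any transient violation. For convex programs, the optimal regret of this task is $\Theta(\sqrt{\log T})$, and a locally Lipschitz feedback attains it. The results require known bounds on smoothness and on the plant's memory, a strictly feasible start, and a program that does not change with time. In degenerate cases we have proved convergence to the critical set, not to a single point. Drifting disturbances, persistent measurement noise, and recovery from unsafe initial states remain to be studied.
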